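# A single-multiplier approach to decay for the wave equation on Minkowski and black hole spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dafermos and Rodnianski showed that energy boundedness and integrated local energy decay imply $\tau^{-2}$ decay of the energy flux, together with pointwise decay. We prove this with one weighted identity, applied once, and an absorption argument. No hierarchy of estimates, dyadic sequence or iteration is needed. The proof covers Minkowski, Schwarzschild and all subextremal Kerr spacetimes, and on the black hole backgrounds it asks less of the data.

## 1. Introduction

Two basic facts are known about the wave equation
$$\Box_g\phi=0 \tag{1}$$
on Minkowski space and on the Schwarzschild and subextremal Kerr exteriors:

(i) the energy flux $E(\tau)$ through a foliation $\Sigma_\tau$ ending at null infinity is uniformly bounded;

(ii) the local energy, suitably degenerate at trapping, is integrable in time.

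Dafermos and Rodnianski [DR1] take these as given and deduce $E(\tau)\le C\tau^{-2}$. They apply the multiplier $r^2\partial_v$, select a dyadic sequence of good times, and apply $r\partial_v$ between those times. This gives a preliminary rate, which is fed back into the estimate. When there is trapping, the procedure is also run for the time derivative $T\phi$. The same scheme underlies later treatments, such as [Mo], [DHRT] and [G, §5].

We instead estimate the single quantity
$$I=\int_0^S(\sigma+\tau)E(\tau)\,d\tau ,$$
where $\sigma$ is a large constant. Up to a local error, $I$ is the bulk term of the multiplier $r(r+\sigma+\tau)\partial_v$. Fact (ii) bounds that error by the data plus $C\sigma^{-1}I$. Thus $I$ is bounded, and (i) gives the decay. Trapping adds a local integration by parts and one use of the Cauchy–Schwarz inequality.

In the notation of Section 2, the data norm is
$$\mathcal E_k[\phi]=\int_{\Sigma_0\cap\{r\ge R_0\}}r^2\big(\partial_r(r\phi)\big)^2\,dr\,d\omega+\sum_{i=0}^kE[T^i\phi](0).$$

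**Theorem.** *Let $k=0$ on Minkowski space, $k=1$ on Schwarzschild, and $k=2$ on Kerr with $|a|<M$. Solutions of (1) satisfy, for $\tau\ge0$,*
$$(1+\tau)^2E[\phi](\tau)+\int_0^\infty(1+s)E[\phi](s)\,ds\le C\,\mathcal E_k[\phi]. \tag{2}$$
*With $Q_0=\Delta_\omega+a^2\sin^2\theta\,T^2$, where $a=0$ in the first two cases, they also satisfy on $\Sigma_\tau$*
$$(1+\tau)^2\,r\phi^2+(1+\tau)\,r^2\phi^2\le C\big(\mathcal E_k[\phi]+\mathcal E_k[Q_0\phi]+a^2\mathcal E_k[T^2\phi]\big). \tag{3}$$

On Minkowski space, $\mathcal E_0$ is the data norm of [DR1]. On the black holes, [DR1] uses $\sum_{i\le2}\int_{\Sigma_0}r^2J^N_\mu[T^i\phi]n^\mu$, which dominates $\mathcal E_2$ by Hardy's inequality. Likewise, the pointwise norm of [DR1] dominates the right side of (3). In (2), the time derivatives of the data carry no weight, and on Schwarzschild one of them suffices.

Sections 3–5 treat Minkowski and Schwarzschild, the cases worked out in [DR1]. Section 6 treats Kerr and the general formulation, which are outlined there.

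## 2. Notation

Let $T$ be the stationary Killing field. Let $N$ be a $T$-invariant timelike field equal to $T$ for large $r$, with $N=T$ on Minkowski space. The symbols $\nabla$, $\Delta_\omega$, $d\omega$ refer to the unit sphere. We write $|\partial\phi|$ for the size of the full gradient in a stationary frame that is regular at the horizon and Cartesian at infinity.

The Kerr notation is deferred to Section 6. In the other two cases we use the foliation of [DR1], with $M=0$ for Minkowski space. Put $D=1-2M/r$, $dr^*=dr/D$, $u=t-r^*$, and fix $R_0>3M$. The leaves $\Sigma_\tau$ are the level sets of the continuous function
$$\tau=t+2M\log(r-2M)\quad(r\le R_0),\qquad \tau=u+\text{const}\quad(r\ge R_0).$$
Throughout, $\psi=r\phi$. For $r\ge R_0$, both $\partial_r$ and a subscript $r$ denote the outgoing null derivative, taken at fixed $u$. The energy flux is
$$E[\phi](\tau)=\int_{\Sigma_\tau}J^N_\mu[\phi]n^\mu\simeq\int_{r\le R_0}|\partial\phi|^2r^2\,dr\,d\omega+\int_{r\ge R_0}\big(r^2\phi_r^2+|\nabla\phi|^2\big)\,dr\,d\omega .$$

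Solutions are smooth to the future of $\Sigma_0$, up to the horizon. Together with their derivatives in the statement, they tend to zero at infinity along each leaf. This includes solutions with compactly supported Cauchy data, and the estimates extend by density. Hardy's inequality gives $\int_{\Sigma_\tau}\phi^2\,dr\,d\omega\le CE$.

For $R\ge R_0$, define the local energy
$$\ell[\phi](\tau)=\int_{\Sigma_\tau\cap\{r\le2R\}}\big(|\partial\phi|^2+\phi^2\big)r^2\,dr\,d\omega .$$
On Minkowski space put $m=\ell$. On Schwarzschild let $Z=\partial_{r^*}$, taken at fixed $t$, and put
$$m[\phi](\tau)=\int_{\Sigma_\tau\cap\{r\le2R\}}\big((r-3M)^2|\partial\phi|^2+(Z\phi)^2+\phi^2\big)r^2\,dr\,d\omega .$$
Facts (i) and (ii) say that, for $0\le s\le\tau$,
$$E(\tau)\le CE(s), \tag{EB}$$
$$\int_s^\infty m\,d\tau\le CE(s). \tag{ILED}$$
See [M2] for Minkowski space and [DR2, DR3] for Schwarzschild. These are the starting assumptions of [DR1]. Together with their Kerr versions, they are the only estimates for (1) that we quote.

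Finally, given $\sigma\ge1$ and $S\ge0$, set
$$w=\sigma+\tau,\qquad f=r(r+w),\qquad I=\int_0^SwE\,d\tau,\qquad W=\int_{\Sigma_S\cap\{r\ge2R\}}r^2\psi_r^2\,dr\,d\omega .$$
By (EB), $I$ is finite. Constants $C$ never depend on $\phi$ or $S$, and they do not depend on $\sigma$ until it has been fixed.

## 3. The Minkowski case

For $r\ge R_0$ the equation is $2T\psi_r=\psi_{rr}+r^{-2}\Delta_\omega\psi$. The weight $f$ is chosen so that
$$f_r-2Tf=w,\qquad -\partial_r(f/r^2)=w/r^2 .$$
Multiplying the equation by $2f\psi_r$ therefore gives, up to a divergence on the sphere,
$$T\big(2f\psi_r^2\big)+\partial_r\big(f|\nabla\phi|^2-f\psi_r^2\big)+w\big(\psi_r^2+|\nabla\phi|^2\big)=0. \tag{4}$$

Let $\chi(r)$ increase from $0$ on $r\le R$ to $1$ on $r\ge2R$. Multiply (4) by $\chi$ and integrate against $d\tau\,dr\,d\omega$ over $\{0\le\tau\le S,\ r+\tau\le L\}$. The flux through $r+\tau=L$ is the sum of the first two brackets in (4), which is nonnegative. We discard it and let $L\to\infty$. Since $f\le C\sigma r^2$ on $\Sigma_0$ and $f\le Cw$ on the support of $\chi'$, we obtain
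$$W+\int_0^Sw\int_{\Sigma_\tau}\chi\big(\psi_r^2+|\nabla\phi|^2\big)\,dr\,d\omega\,d\tau\le C\sigma\mathcal E_0+C\int_0^Sw\ell\,d\tau .$$
The relation $r^2\phi_r^2=\psi_r^2-\partial_r(r\phi^2)$ gives
$$\int\chi r^2\phi_r^2\,dr\le\int\chi\psi_r^2\,dr+\int\chi'r\phi^2\,dr. \tag{5}$$
The remaining part of $E$ is bounded by $C\ell$. Hence we have the weighted energy estimate
$$W+I\le C\sigma\mathcal E_0+C\int_0^Sw\ell\,d\tau. \tag{WE}$$

The error has weight $w$, but $I$ controls $m$ with weight $w^2$. Indeed, since $w(\tau)^2=\sigma^2+2\int_0^\tau w(s)\,ds$, Fubini's theorem and (ILED) give
$$\int_0^Sw^2m\,d\tau=\sigma^2\int_0^Sm\,d\tau+2\int_0^Sw(s)\int_s^Sm\,d\tau\,ds\le C\sigma^2E(0)+CI. \tag{6}$$
Here $\ell=m$ and $w\le\sigma^{-1}w^2$, so
$$W+I\le C\sigma\mathcal E_0+C\sigma^{-1}I .$$
Fix $\sigma$ large and absorb the last term. Then $W+I\le C\mathcal E_0$ for every $S$. By (EB),
$$(1+S)^2E(S)\le C\big(E(0)+I\big), \tag{7}$$
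and (2) follows. ∎

## 4. The Schwarzschild case

For $r\ge R_0$ the equation is now
$$2T\psi_r=\partial_r(D\psi_r)+r^{-2}\Delta_\omega\psi-2Mr^{-3}\psi .$$
The same multiplier gives, in place of (4),
$$
\begin{aligned}
&T\big(2f\psi_r^2\big)+\partial_r\Big(f|\nabla\phi|^2+\frac{2M}{r}f\phi^2-fD\psi_r^2\Big)\\
&\qquad+\Big(w\big(1-\tfrac{4M}r\big)-6M\Big)\psi_r^2+w|\nabla\phi|^2+2M\Big(1+\frac{2w}r\Big)\phi^2=0 .
\end{aligned}
$$
If $R\ge8M$ and $\sigma\ge24M$, the coefficient of $\psi_r^2$ is at least $w/4$. The sum of the first two brackets is again nonnegative. So (WE) follows as before, and (6) and (7) are unchanged.

It remains to compare $\ell$ with $m$ near $r=3M$. We claim that
$$\ell\le B'+Cm+C\sqrt{mn},\qquad |B|\le CE,\qquad \int_0^\infty n\,d\tau\le C\mathcal E_k, \tag{8}$$
for some function $B(\tau)$, with $n=m[T\phi]$ and $k=1$. The bound on $n$ is (ILED) for $T\phi$.

Write $F\equiv G$ if $\int_{\Sigma_\tau}(F-G)\,dr^*d\omega$ is the $\tau$-derivative of a function bounded by $CE$. On a compact subinterval of $(2M,R_0)$, the energy controls $\phi$ and $\partial\phi$. Modulo $\equiv$, we may therefore integrate by parts there in $T$, $Z$ and the angles.

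Take $y\in C_c^\infty(2M,R_0)$ with $y=r-3M$ near $3M$. Then
$$2yZ\psi\,T^2\psi\equiv-yZ\big((T\psi)^2\big)\equiv(Zy)(T\psi)^2 .$$
On the other hand, the equation reads $T^2\psi=Z^2\psi+U\Delta_\omega\psi-V\psi$, with $U=D/r^2$ and $V=2MD/r^3$. Hence
$$2yZ\psi\,T^2\psi\equiv Z(yU)|\nabla\psi|^2-(Zy)(Z\psi)^2+Z(yV)\psi^2 .$$
Add these two relations and integrate over $\Sigma_\tau$. Both $Zy$ and $Z(yU)$ are positive at $3M$, so the right side is at least $c\ell-Cm$ for some $c>0$. The left side is at most $C\sqrt{mn}$, because $m[\phi]$ controls $Z\psi$ and $m[T\phi]$ controls $yT^2\psi$. This proves (8).

Now integrate (8) against $w$. By (EB) we have $SE(S)\le C\int_0^SE\,d\tau\le C\sigma^{-1}I$, so
$$\int_0^SwB'\,d\tau=(\sigma+S)B(S)-\sigma B(0)-\int_0^SB\,d\tau\le C\sigma E(0)+C\sigma^{-1}I .$$
For the other terms use
$$wm+w\sqrt{mn}\le2\sigma^{-1}w^2m+\sigma n$$
and (6). Then (WE) becomes
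$$W+I\le C\sigma\mathcal E_k+C\sigma^{-1}I .$$
Fixing $\sigma$ large yields
$$W+I\le C\mathcal E_k, \tag{9}$$
and (7) gives (2). ∎

## 5. Pointwise estimates

Let $\|\cdot\|$ be the $L^2(d\omega)$ norm on a sphere of $\Sigma_\tau$. Integrating from infinity along the leaf and using Cauchy–Schwarz, we find
$$r\|\phi\|^2\le CE(\tau)\le C(1+\tau)^{-2}\mathcal E_k .$$
For $r\le r_1:=2R+\tau$, this also gives $\|\psi\|^2\le C(1+\tau)^{-1}\mathcal E_k$. For $r\ge r_1$, the bound (9) on $W$, with $S=\tau$, gives
$$\|\psi(r)\|\le\|\psi(r_1)\|+r_1^{-1/2}W^{1/2}\le C(1+\tau)^{-1/2}\mathcal E_k^{1/2}.$$
Apply these bounds to the solutions $\phi$ and $\Delta_\omega\phi$. The Sobolev inequality $\sup_{\mathbb S^2}|\phi|\le C(\|\phi\|+\|\Delta_\omega\phi\|)$ then gives (3) for $a=0$. ∎

## 6. A general formulation and the Kerr case

The last paragraph of Section 4 used no geometry. It shows that **(EB), (ILED), (8), and (WE) for all large $\sigma$ imply (9) and (2).** We check these four properties on Kerr.

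**Setting.** In Boyer–Lindquist coordinates let $\Phi=\partial_\varphi$, and put
$$\Delta=r^2-2Mr+a^2,\qquad D=\Delta/r^2,\qquad K=T+ar^{-2}(aT+\Phi),\qquad Q=Q_0+2aT\Phi .$$
Let $Z$ now be $\Delta$ times the Boyer–Lindquist radial derivative. Equation (1) is
$$Z^2\phi+\Delta Q\phi-r^4K^2\phi=0. \tag{10}$$
The quadratic form of $Q$ is
$$q[\phi]=(\partial_\theta\phi)^2+\Big(a\sin\theta\,T\phi+\frac{\Phi\phi}{\sin\theta}\Big)^2\ge\tfrac12|\nabla\phi|^2-a^2(T\phi)^2. \tag{11}$$

We reserve $\partial_r=\Delta^{-1}(Z+r^2K)$ for the radial derivative in outgoing Kerr coordinates. In these, $u=t-r^*$ with $dr^*=(r^2+a^2)\Delta^{-1}dr$. For $r\ge R_0>3M$ set $\tau=u-M^2/r$. The level sets are spacelike, and we continue them across the future horizon $r=r_+$ as spacelike level sets of $\tau=t-h(r)$. For $r\ge R_0$, the energy density with respect to $dr\,d\omega$ is comparable to $r^2\phi_r^2+|\nabla\phi|^2+(T\phi)^2$.

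Redefine
$$\ell=\int_{\Sigma_\tau}\big(|\partial\phi|^2+r^{-2}\phi^2\big)\,dr\,d\omega .$$
Let $m$ be the same integral with $|\partial\phi|^2$ omitted for $r$ in a sufficiently large compact interval $\mathcal J\subset(r_+,\infty)$. Then (EB) and (ILED) hold for all $|a|<M$, by [DRS, Theorem 3.1] with $\delta=1$, in its version for hyperboloidal leaves. See also [DHRT, §1.1.1].

**Proof of (WE).** In outgoing coordinates, (10) becomes
$$2K\psi_r+K'\psi=\partial_r(D\psi_r)+r^{-2}Q\psi-r^{-1}D'\psi,\qquad K'=-2ar^{-3}(aT+\Phi).$$
Take divergences with respect to $d\tau\,dr\,d\omega$, and write $q=q[\psi]$. The vector field
$$Y=\nabla\psi+a(T\psi)\Phi+(a\Phi\psi+a^2\sin^2\theta\,T\psi)T$$
satisfies $\operatorname{div}Y=Q\psi$, $2Y(\psi_r)=\partial_rq$ and $|Y(\tau)|\le|a|\sqrt q$. Put
$$P=f\big(2\psi_r^2K-2r^{-2}\psi_rY+(r^{-2}q-D\psi_r^2)\partial_r\big).$$
Multiplying the equation by $2f\psi_r$ gives
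$$\operatorname{div}P+(Df_r-D'f-2Kf)\psi_r^2-(f/r^2)_r\,q=-2\psi_r\big(r^{-1}Y(\tau)+fK'\psi+fr^{-1}D'\psi\big).$$
Here $f_r=2r+w+M^2/r$ and $Kf=r+a^2/r$. Consequently
$$\operatorname{div}P+w(\psi_r^2+r^{-2}q)\le C_0\Big(1+\frac wr\Big)\big(\psi_r^2+|\nabla\phi|^2+(T\phi)^2+\phi^2\big), \tag{12}$$
where $C_0$ denotes constants that are also independent of $R$.

For the fluxes, use $2r^{-2}|\psi_rY(\tau)|\le\psi_r^2+a^2r^{-4}q$, together with $\partial_r\tau=M^2/r^2$ and $D\le1-M^2/r^2$. They give
$$fD\psi_r^2\le P(\tau)\le Cf(\psi_r^2+r^{-4}q),\qquad P(\tau)+P(r)\ge0 .$$
We may therefore integrate (12) against $\chi$ as in Section 3. Apply (11), and apply (5) with the derivative $\partial_r-M^2r^{-2}T$ tangent to the leaves. The extra terms $\int(T\phi)^2dr\,d\omega$ are bounded by $C\ell$. The result is
$$W+I\le C\sigma\mathcal E_0+C\int_0^Sw\ell\,d\tau+C_0(\sigma^{-1}+R^{-1})I .$$
Fixing $R$ large gives (WE) for all large $\sigma$.

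**Proof of (8).** Define $\equiv$ as before, now with the measure $\Delta^{-1}dr\,d\omega$. Let
$$A=\Delta q[\phi]-r^4(K\phi)^2,\qquad A'=2(r-M)q[\phi]-4r^3\,T\phi\,K\phi ,$$
so that $A'$ is obtained by differentiating the coefficients of $A$ in $r$. Take $0\le y\in C_c^\infty(r_+,\infty)$ equal to $1$ near $\mathcal J$. Multiplying (10) by $y(2Z\phi-\epsilon\phi)$ gives
$$y\big(\Delta A'+\epsilon A+\epsilon(Z\phi)^2\big)\equiv(Zy)\big((Z\phi)^2-A-\epsilon\phi Z\phi\big).$$
The integral of the right side is bounded by $Cm$. By (11), $\Delta A'\ge c|\nabla\phi|^2-C(T\phi)^2$ on the support of $y$. For a small fixed $\epsilon>0$, the left side is thus at least $y\big(c|\partial\phi|^2-C(T\phi)^2\big)$. Finally,
$$y(T\phi)^2\equiv-y\phi\,T^2\phi ,$$
and the integral of the last term is at most $C\sqrt{m[\phi]\,m[T^2\phi]}$. This proves (8) with $n=m[T^2\phi]$ and $k=2$, and hence (2).

**Pointwise decay.** The bounds on spheres in Section 5 still hold. Indeed, replacing $\partial_r$ in $W$ by the tangential derivative gives a quantity at most $2W+CE$. The operator $Q_0$ commutes with (10), so we may apply these bounds to $\phi$, $Q_0\phi$ and $T^2\phi$. Since $\|\Delta_\omega\phi\|\le\|Q_0\phi\|+a^2\|T^2\phi\|$, we obtain (3). ∎

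**Remark.** The general formulation outlined in [DR1] allows obstacles and time-dependent metrics, and assumes the further estimate
$$\int_s^\infty\ell[\phi]\,d\tau\le C\big(E[\phi]+E[T\phi]\big)(s). \tag{13}$$
This can replace (8). Suppose that (EB), (WE) and (13) hold for $\phi$ and $T\phi$. Dividing (WE) by $\sigma$ and letting $\sigma\to\infty$ gives $\int_0^\infty E[\phi]\,d\tau\le C\mathcal E_1[\phi]$, and likewise for $T\phi$. For fixed $\sigma$, Fubini's theorem and (13) then give
$$\int_0^\infty w\ell\,d\tau\le C\big(\mathcal E_1[\phi]+\mathcal E_1[T\phi]\big).$$
By (WE) and (7), $\tau^2E(\tau)$ obeys the same bound, which is the conclusion of [DR1].

Moreover, (WE) holds wherever the $r^p$ estimates of [DR1] do. To see this, integrate the $p=1$ estimate over its starting time, add $\sigma$ times its instance starting at $0$, and use the $p=2$ estimate. Thus no background admitted by that formulation is lost.

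## 7. Discussion

Our multiplier is related to Morawetz's conformal field [M1]. On Minkowski space, with $v=t+r$,
$$u^2\partial_u+v^2\partial_v-u^2T=2r(r+u)\partial_r .$$
The subtraction removes the quadratic time weight in bounded regions, which is the source of the large errors discussed in [DR1]. Unlike the multipliers there, ours keeps a linear time weight. This is harmless because (6) controls one more power. As the Remark shows, (WE) is an integrated form of the $r^p$ estimates. The simplification is that it follows from one identity and closes on itself, so no intermediate decay statement is needed.

Several other steps have precedents.

- The closest is the work of Blue and Sterbenz [BS]. They absorb a time-weighted trapping term into the conformal energy on Schwarzschild, at the cost of one angular derivative.
- Oliver and Sterbenz [OS] derive time-weighted estimates from local energy decay on general backgrounds.
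- Integrating an estimate over its starting time, as in (6), is a familiar device; compare [S].
- The local multipliers used for (8) are of the standard kind for recovering derivatives at trapping. The reduction to $(T\phi)^2$ on Kerr is a form of the stationary local energy estimate of [MTT].
- The use of Carter's operator in the Sobolev inequality follows [AB].

The faster pointwise rates announced for later work in the last section of [DR1] are not addressed here.
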